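\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Li}{\mathop{\rm Li}\nolimits}
\newcommand{\Cor}{\mathop{\rm Cor}\nolimits}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\def\shu{\mathbin{\sqcup\!\sqcup}}
\def\endsquare{\hfill$\square$\medskip}
\def\e{\epsilon}

\begin{document}

\title{\bf Continuous solutions of the double shuffle equations and motivic relations between nested sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that, modulo products, the double shuffle relations of multiple polylogarithms are complete for continuous functions. In any weight $n$, consider a continuous function with the affine and cyclic symmetries of a nested integral. If it obeys the shuffle relations and a single stuffle relation with $2n+1$ terms, then it obeys every motivic relation at algebraic arguments. Its multiple zeta values solve Drinfeld's pentagon equation, and every solution of the pentagon equation of weight at least three is obtained in this way.

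\section*{Introduction}
The nested sums
\begin{equation}\label{eq:Li}
\Li_{s_1,\ldots,s_k}(z_1,\ldots,z_k):=\sum_{0<m_k<\cdots<m_1}\frac{z_1^{m_1}}{m_1^{s_1}}\cdots\frac{z_k^{m_k}}{m_k^{s_k}}
\end{equation}
reduce to multiple zeta functions when all the $z_i$ equal $1$. Splitting the domain of summation of a product yields the stuffle relations, such as
$$\Li_1(z_1)\,\Li_1(z_2)=\Li_{1,1}(z_1,z_2)+\Li_{1,1}(z_2,z_1)+\Li_2(z_1z_2).$$
For positive integers $s_i$ the sums \eqref{eq:Li} are also nested integrals, and therefore obey shuffle relations.

D.~Manchon and S.~Paycha \cite{MP} extended multiple zeta values to all arguments $s_i$ so that the stuffle relations persist. These relations alone leave much freedom \cite{EMSZ}. The central algebraic question of the subject is how much freedom is left once the shuffle relations are added: do the two families account for all {\sl motivic\/} relations, that is, for all relations of geometric origin?

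For multiple zeta values this is the double shuffle conjecture \cite{IKZ}, \cite{R}. By Brown's theorem \cite{B} and the recent proof of the Deligne--Drinfeld conjecture \cite{O}, \cite{W}, \cite{Hi}, the motivic relations are exactly those given by Drinfeld's pentagon equation. The pentagon equation implies the double shuffle relations \cite{F2}, and the converse is open. At roots of unity of a fixed order the answer can be negative, even if distribution relations are added \cite{Zh}. At general algebraic arguments A.~Kupers, D.~Rudenko and I.~Sierra \cite{KRS1}, \cite{KRS2} have found a complete system, the {\sl decomposition relations\/}. These are long sums over trees and are not of double shuffle type.\\

Here we let the $z_i$ vary and read the double shuffle relations as functional equations. Our purpose is
\begin{itemize}
\item to derive all decomposition relations from these equations, for any continuous solution and in any weight,
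\item to deduce that continuous solutions obey all motivic relations at algebraic arguments,
\item to characterise the solutions of the pentagon equation as the multiple zeta values of continuous solutions.
\end{itemize}
We work modulo products throughout. The nested integral from $a$ to $b$ of the forms $dz/(z-x_1),\ldots,dz/(z-x_n)$ then splits as $\Cor(b,x_1,\ldots,x_n)-\Cor(a,x_1,\ldots,x_n)$, where $\Cor$ is Goncharov's correlator \cite{G2}, \cite{GR}. For $n\ge2$ the correlator is invariant under affine maps and under cyclic permutations of its arguments. Multiplying $\Li_{1,\ldots,1}$ by $\Li_1(1/\lambda)$ leads to the following stuffle relation for $f=\Cor$ (see \cite{GR}, \cite{Ma}):
\begin{multline}\label{eq:stuffle}
\sum_{i=0}^{n-1}f(x_0,\ldots,x_i,\lambda x_i,\ldots,\lambda x_{n-1})\\
-\sum_{i=1}^{n}f(x_0,\ldots,x_{i-1},0,\lambda x_i,\ldots,\lambda x_{n-1})=f(1,\lambda,0,\ldots,0).
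\end{multline}
It has $2n+1$ terms, and for $n=2$ it is Abel's five-term relation. Our main result (Theorems \ref{thm:main} and \ref{thm:motivic}) is the following.
\begin{quote}
{\it Let $F$ be a subfield of $\C$ and $n\ge 2$. Let $f:F^{n+1}\to\R$ be continuous off the diagonal and invariant under affine maps and cyclic permutations. If $f$ obeys the shuffle relations and \eqref{eq:stuffle}, then it obeys all decomposition relations, and hence every linear relation between motivic correlators over a number field contained in $F$.}
\end{quote}
No differentiability is assumed, and $F=\Q$ is allowed. At algebraic arguments the conclusion includes the remaining stuffle relations, the distribution relations, the non-standard relations at roots of unity and all motivic identities between classical polylogarithms.

We also show directly that the values of $f$ on $\{0,1\}^{n+1}$ solve the pentagon equation (Theorem \ref{thm:pentagon}), and that in weight $n\ge3$ every solution arises from some $f$ (Theorem \ref{thm:converse}).\\

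The closest earlier results that we know concern low weight. In weight two the five-term relation characterises the Bloch--Wigner function among measurable functions \cite{Bl}. In weight three N.~Malkin \cite{Ma}, building on \cite{GR}, deduced Goncharov's functional equation for the trilogarithm from the double shuffle relations. The decomposition relations come from the work of S.~Charlton, D.~Radchenko and D.~Rudenko on the Steinberg module \cite{CRR} and from \cite{KRS1}. The way we pass from them to the pentagon equation is the confluence method of M.~Hirose and N.~Sato \cite{HS}.

We do not prove the double shuffle conjecture itself, since our argument needs continuity. We show that the conjecture is equivalent to an extension problem: every solution at $z_i=1$ should extend to a continuous solution at all rational arguments (Corollary \ref{cor:dmr}).\\

The proof runs as follows. Let the arguments of $f$ move at constant speeds. The decomposition relation says that a certain {\sl defect\/} does not depend on the time $t$, and we prove this by induction on the number of moving arguments. When two arguments move, it is a form of \eqref{eq:stuffle}. When $k+1\ge3$ arguments move, we view the defect as a linear form on functions on $\Gamma^k$, where $\Gamma$ is an extension of the affine group. Cyclic symmetry and the induction hypothesis make this form invariant under two transformations of $\Gamma^k$ of finite order. These combine into conjugation by one of the coordinates. A general affine map, or its inverse, is a contraction. Iterating the conjugation therefore drives any two values of $t$ to the same point, and continuity concludes. This last step is in the spirit of Mautner's lemma in ergodic theory.

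\tableofcontents

\section{SYMBOLS OF NESTED INTEGRALS}
We fix an integer $n\ge2$ and a subfield $F$ of $\C$, with the induced topology. We write $G$ for the group of affine maps $z\mapsto\lambda z+\mu$ with $\lambda\in F^*$ and $\mu\in F$, and we call $\lambda$ the slope. The diagonal $\{x_0=\cdots=x_n\}$ of $F^{n+1}$ is denoted by $\Delta$.

Tuples are treated as words, and functions of words are extended by linearity. A {\sl shuffle\/} is a shuffle product $w\shu w'$ of two non-empty words, and $\equiv$ means equality modulo linear combinations of shuffles. The coefficient of a word $w$ in a series $S$ is written $\langle w,S\rangle$.

\subsection{The double shuffle equations}
\begin{defn}\label{def:sol}
A {\rm solution} of weight $n$ over $F$ is a function $f:F^{n+1}\to\R$ such that
\begin{enumerate}
\item $f(gx_0,\ldots,gx_n)=f(x_0,\ldots,x_n)=f(x_1,\ldots,x_n,x_0)$ for all $g\in G$,
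\item $f(x_0,w\shu w')=0$ for all non-empty words $w,w'$ of total length $n$,
\item equation \eqref{eq:stuffle} holds for all $x_0,\ldots,x_{n-1}\in F^*$ and $\lambda\in F\setminus\{0,1\}$.
\end{enumerate}
It is called {\rm continuous} if it is continuous on $F^{n+1}\setminus\Delta$.
\end{defn}
The second condition gives $f(x,y,\ldots,y)=0$, so that $f$ vanishes on $\Delta$. It also says that for each $t\in F$
\begin{equation}\label{eq:Psi}
\Psi_t:=\sum_{c_1,\ldots,c_n\in F}f(t,c_1,\ldots,c_n)\,a_{c_1}\cdots a_{c_n}
\end{equation}
is a Lie series in non-commuting variables $a_c$. Until the end of paragraph \ref{par:pentagon}, $f$ stands for a continuous solution.

\subsection{Families and their symbols}
A {\sl family\/} is a tuple $X=(X_0,\ldots,X_n)$ of polynomials of degree at most one in $F[t]$. Its non-constant entries are called {\sl moving\/} and are identified with elements of $G$. If $\alpha=\{i,j\}$ is a pair of indices such that $X_i-X_j$ is not constant, we write $c_\alpha$ for the root of $X_i-X_j$.

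We define operators $\tau_{ij}=\tau_{ji}$ on the free algebra $\Q\langle e_1,\ldots,e_n\rangle$. The operator $\tau_{0j}$ is left multiplication by $e_j$. For $i,j\ge1$ the operator $\tau_{ij}$ is the derivation
\begin{equation}\label{eq:der}
e_i\mapsto[e_i,e_j],\qquad e_j\mapsto[e_j,e_i],\qquad e_l\mapsto0\quad(l\ne i,j).
\end{equation}
These operators satisfy the infinitesimal braid relations $[\tau_{ij},\tau_{il}+\tau_{jl}]=0$ and $[\tau_{ij},\tau_{lm}]=0$ for distinct indices.

\begin{defn}
The {\rm symbol} of a family $X$ is the linear combination of words
\begin{equation}\label{eq:symbol}
\sigma(X):=\sum_{\alpha_1,\ldots,\alpha_n}\langle e_1\cdots e_n,\;\tau_{\alpha_1}\cdots\tau_{\alpha_n}1\rangle\,(c_{\alpha_1},\ldots,c_{\alpha_n}),
\end{equation}
where each $\alpha_l$ runs over the pairs for which $c_{\alpha_l}$ is defined.
\end{defn}
The word ``symbol'' has here the meaning customary for iterated integrals, not the pseudodifferential meaning of \cite{MP}. Setting $A_c:=\sum_{c_\alpha=c}\tau_\alpha$ and substituting $A_c$ for $a_c$ in \eqref{eq:Psi}, we have
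\begin{equation}\label{eq:fsymbol}
f\big(t,\sigma(X)\big)=\langle e_1\cdots e_n,\;\Psi_t(A)1\rangle.
\end{equation}

\begin{lem}\label{lem:symbol}
\begin{enumerate}
\item In each non-zero term of \eqref{eq:symbol}, the pairs $\alpha_1,\ldots,\alpha_n$ form a spanning tree on $\{0,\ldots,n\}$.
\item For a word $w$ of constants, $\sigma(t,w)=w$. For $g\in G$ we have $\sigma(g\circ X)=\sigma(X)$ and $\sigma(X\circ g^{-1})=g\,\sigma(X)$, where $g$ acts letter by letter.
\item For fixed $t\in F$, the function $X\mapsto f(t,\sigma(X))$ is invariant under cyclic permutations of $X$ and vanishes on the sums $(X_0,W\shu W')$ with $W,W'$ non-empty.
\end{enumerate}
\end{lem}
{\bf Proof:} Each operator adds one letter, and no letter may be added twice. The operator $\tau_{0j}$ adds $e_j$, and $\tau_{ij}$ adds one of $e_i,e_j$ provided the other is already present. This proves the first item. The second is immediate.

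For the third we use Drinfeld's special derivations \cite{D}. Let $\partial_{ij}$, for $0\le i<j\le n$, be the derivations \eqref{eq:der} of the free algebra on $e_0,\ldots,e_n$. A Lie polynomial $\Lambda$ in the $\partial_{ij}$ acts by $e_i\mapsto[e_i,\Lambda_i]$. Here the Lie polynomials $\Lambda_i$ are given by $(\partial_{ij})_i=e_j$, by $(\partial_{ij})_l=0$ for $l\neq i,j$, and by
$$[\Lambda,\Lambda']_i=\Lambda(\Lambda'_i)-\Lambda'(\Lambda_i)+[\Lambda_i,\Lambda'_i].$$
The same recursion shows that $\Lambda(\tau)1$ is obtained from $\Lambda_0$ by setting $e_0=0$.

Take for $\Lambda$ the Lie polynomial which occurs in \eqref{eq:fsymbol}. For any permutation $(i_0,\ldots,i_n)$ of the indices, relabelling gives
$$f\big(t,\sigma(X_{i_0},\ldots,X_{i_n})\big)=\langle e_{i_1}\cdots e_{i_n},\Lambda_{i_0}\rangle.$$
This vanishes on shuffles because $\Lambda_{i_0}$ is a Lie polynomial. It is cyclically invariant because $\Lambda$ kills $e_0+\cdots+e_n$, that is, $\sum_ie_i\Lambda_i=\sum_i\Lambda_ie_i$.\endsquare

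\subsection{Two identities between symbols}
Nested integrals along a path are defined by
$$\int_a^b(c_1,\ldots,c_m):=\int_a^b\frac{dz}{z-c_1}\int_a^z(c_2,\ldots,c_m).$$
We consider germs of functions of $t$ at a general point $t_0\in\C$. Let ${\cal H}_m$ be the complex span of the germs $\int_{t_0}^tw$, where $w$ is a word of constants of length at most $m$. These germs are linearly independent and multiply by the shuffle product \cite{Ch}. The quotient
$${\cal H}_n\Big/\sum_{0<m<n}{\cal H}_m{\cal H}_{n-m}$$
is therefore the span of the words of length $n$ modulo shuffles. The image of a germ in this quotient will be called its {\sl class\/}.

By the infinitesimal braid relations, the system
$$d{\cal I}=\sum_{i<j}\tau_{ij}\,d\log(x_i-x_j)\,{\cal I}$$
is integrable on the space of $n+1$ distinct complex numbers. Let ${\cal I}$ be a multivalued solution with values in $\C\langle\langle e_1,\ldots,e_n\rangle\rangle$ and constant term $1$, and put $I:=\langle e_1\cdots e_n,{\cal I}\rangle$. Along a family with pairwise distinct entries we have
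\begin{equation}\label{eq:picard}
{\cal I}(X(s))=\sum_{m\ge0}\ \sum_{\alpha_1,\ldots,\alpha_m}\Big(\int_{s_0}^s(c_{\alpha_1},\ldots,c_{\alpha_m})\Big)\,\tau_{\alpha_1}\cdots\tau_{\alpha_m}\,{\cal I}(X(s_0)).
\end{equation}

\begin{lem}\label{lem:class}
\begin{enumerate}
\item If $X$ has pairwise distinct entries, the coefficients of degree $m$ of ${\cal I}(X(t))$ lie in ${\cal H}_m$, and $I(X(t))$ has class $\sigma(X)$.
\item If each of the families $(P,W)$ and $(Q,W)$ has pairwise distinct entries, then $\int_Q^PW$ lies in ${\cal H}_n$ and has class $\sigma(P,W)-\sigma(Q,W)$. Likewise, such an integral lies in ${\cal H}_m$ when $W$ has length $m<n$.
\end{enumerate}
\end{lem}
{\bf Proof:} The first item can be read off \eqref{eq:picard}. For the second, apply \eqref{eq:picard} with only $x_0$ moving, from $Q$ to $P$:
$$I(P,W)=I(Q,W)+\int_Q^PW+\sum_{0<m<n}\Big(\int_Q^P(W_1,\ldots,W_m)\Big)\langle e_{m+1}\cdots e_n,{\cal I}(Q,W)\rangle.$$
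The claim follows from the first item by induction on the length.\endsquare

The first identity comes from the stuffle product. Given $\lambda,x_1,\ldots,x_{n-1}\in F^*$, put $J_0:=(\lambda t,\lambda x_1,\ldots,\lambda x_{n-1})$, and for $1\le i\le n-1$ put
$$J_i:=(x_1,\ldots,x_i,\lambda x_i,\ldots,\lambda x_{n-1}),\qquad K_i:=(x_1,\ldots,x_{i-1},0,\lambda x_i,\ldots,\lambda x_{n-1}).$$

\begin{prop}\label{prop:stuffle}
If $|\lambda|>1$ and the $x_i$ are pairwise distinct, then
$$\sigma(t,J_0)-\sigma(0,J_0)+\sum_{i=1}^{n-1}(J_i-K_i)\equiv0.$$
\end{prop}
{\bf Proof:} Recall (see e.g. \cite{G1}) that if $y_i=t/(z_1\cdots z_i)$ and $|y_i|>|t|$ for all $i$, then
$$\Li_{s_1,\ldots,s_k}(z_1,\ldots,z_k)=(-1)^k\int_0^t(0^{s_1-1},y_1,\ldots,0^{s_k-1},y_k).$$
Take $t$ small and define the $z_i$ by $x_i=t/(z_1\cdots z_i)$. The stuffle product of $\Li_1(1/\lambda)$ and $\Li_{1,\ldots,1}(z_1,\ldots,z_{n-1})$ then reads
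$$\log(1-1/\lambda)\int_0^t(x_1,\ldots,x_{n-1})=\int_0^tJ_0+\sum_{i=1}^{n-1}\int_0^t(J_i-K_i).$$
Take classes, using Lemma \ref{lem:class} for the integral of $J_0$.\endsquare

The second identity comes from freezing the first entry of a family $X=(t,X_1,\ldots,X_n)$. Put
$$Y(s,t):=(t,X_1(s),\ldots,X_n(s)),$$
and let $\Sigma$ be the symbol of $Y$ as a family in the variable $s$. The letter attached to a pair $\{0,i\}$, with $X_i$ moving, is $X_i^{-1}(t)$. The letters attached to the other pairs do not depend on $t$. Thus $(t,\Sigma)$ and $(s_0,\Sigma)$, for $s_0\in F$, are linear combinations of families in the variable $t$.

Call $X$ {\sl generic\/} if its entries are pairwise distinct, its moving entries have pairwise distinct slopes, and the letters attached in $\Sigma$ to different pairs are different. Once the positions of the moving entries are fixed, this is a non-empty Zariski open condition.

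\begin{prop}\label{prop:freeze}
If $X$ is generic, then for all but finitely many $s_0\in F$
$$\sigma(X)-\sigma\big(Y(s_0,t)\big)\equiv\sigma(t,\Sigma)-\sigma(s_0,\Sigma).$$
\end{prop}
{\bf Proof:} Choose $s_0$ different from the constant letters $c_\alpha$. Each family in the statement then has pairwise distinct entries. Apply \eqref{eq:picard} to $Y(\cdot,t)$ between $s_0$ and $s=t$, and take the coefficient of $e_1\cdots e_n$:
$$I(X(t))=I(Y(s_0,t))+\int_{s_0}^t\Sigma+R(t).$$
Here $R$ is a sum of products of an integral $\int_{s_0}^t(c_{\alpha_1},\ldots,c_{\alpha_m})$, with $0<m<n$ and distinct pairs $\alpha_l$, by a coefficient of degree $n-m$ of ${\cal I}(Y(s_0,t))$. By Lemma \ref{lem:class} the class of $R$ is zero, and the classes of the other terms are those of the statement.\endsquare

\section{THE DEFECT OF A FAMILY}
\subsection{First properties}
\begin{defn}
The {\rm defect} of a family $X$ is the function of $t\in F$ given by
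$$u(X;t):=f\big(X(t)\big)-f\big(t,\sigma(X)\big).$$
We write $u(X)$ for its image in the space $E$ of real functions on $F$ modulo those which are constant outside a finite set.
\end{defn}
Our goal is to prove that $u(X)=0$ for every $X$. This is clear when all the entries of $X$ are equal.

By Lemma \ref{lem:symbol}, $u$ is cyclically invariant, it vanishes on the sums $(X_0,W\shu W')$, and
\begin{equation}\label{eq:equiv}
u(g\circ X\circ h^{-1};ht)=u(X;t)\qquad(g,h\in G).
\end{equation}
The same lemma shows that $u(X)=0$ when $X$ has at most one moving entry.

Suppose that $X(t)\notin\Delta$. Then no term $(t,c_{\alpha_1},\ldots,c_{\alpha_n})$ of $(t,\sigma(X))$ lies in $\Delta$, because the $\alpha_l$ form a spanning tree. Hence $u(X;t)$ is continuous at such a point, jointly in $t$ and in the constant entries of $X$, the moving entries being fixed. Since $F$ has no isolated points, a relation $\sum_rm_r\,u(X^r)=0$ in $E$ implies that $\sum_rm_r\,u(X^r;t)$ is constant on the set of all $t$ for which no $X^r(t)$ lies in $\Delta$.

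\subsection{Degenerate families}
The next lemma allows us to restrict attention to families in general position.

\begin{lem}\label{lem:special}
Let $X^{r,\e}$ be finitely many families whose coefficients are rational functions of $\e$ over $F$, regular at $\e=0$. Assume that no $X^{r,0}$ has all its entries equal. If a linear relation $\sum_rm_r\,u(X^{r,\e})=0$ holds for a sequence of non-zero rational numbers $\e$ tending to $0$, then it holds for $\e=0$.
\end{lem}
{\bf Proof:} It is enough to consider one family $X^\e$ and to show that
$$u(X^\e;t)-u(X^\e;t')\longrightarrow u(X^0;t)-u(X^0;t')$$
whenever $X^0(t),X^0(t')\notin\Delta$. The terms $f(X^\e(t))$ and $f(X^\e(t'))$ converge by continuity. For small $\e\ne0$ the set of pairs $\alpha$ for which $c_\alpha$ is defined does not depend on $\e$, and each $c_\alpha$ is a rational function of $\e$.

Consider a word of $\sigma(X^\e)$ in which some letter has a pole at $\e=0$, and let $m$ be the highest order of such a pole. Multiplying all arguments by $\e^m$, we see that $f(t,c_{\alpha_1},\ldots,c_{\alpha_n})$ tends to the value of $f$ at a point $(0,\gamma_1,\ldots,\gamma_n)\notin\Delta$ which does not depend on $t$. Such words contribute nothing to the limit of the difference.

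For the other words the point $(t,c_{\alpha_1}(0),\ldots,c_{\alpha_n}(0))$ is off $\Delta$, by the spanning tree property. Their total contribution to $f(t,\sigma(X^\e))$ therefore tends to
$$\langle e_1\cdots e_n,\;\Psi_t(A+B)1\rangle.$$
Here the $A_c$ are the operators attached to $X^0$, and each $B_c$ is a sum of operators $\tau_{ij}$ with $X_i^0=X_j^0$.

For such a pair, $A_c$ contains $\tau_{il}$ if and only if it contains $\tau_{jl}$. So every $A_c$ commutes with every $B_{c'}$. Since $\Psi_t$ is a Lie series, $\Psi_t(A+B)=\Psi_t(A)+\Psi_t(B)$. The pairs which occur in $B$ contain no spanning tree, as the entries of $X^0$ are not all equal, so $\Psi_t(B)$ does not contribute. By \eqref{eq:fsymbol}, what remains is $f(t,\sigma(X^0))$. The same holds for $t'$.\endsquare

\subsection{Two moving entries}
\begin{prop}\label{prop:two}
If $X$ has two moving entries, then $u(X)=0$.
\end{prop}
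{\bf Proof:} By Lemma \ref{lem:special} we may assume that the two slopes have different absolute values. Using cyclic invariance and \eqref{eq:equiv}, we may then assume that $X=(t,w,\lambda t,w')$ with $|\lambda|>1$, where $w,w'$ are words of constants. By Lemma \ref{lem:special} again, we may take these constants non-zero and pairwise distinct.

If $w$ is not empty, $w\shu(\lambda t,w')$ is the sum of $(w,\lambda t,w')$ and of words in which $\lambda t$ stands further to the left. By induction on the length of $w$ we are reduced to $X=(t,J_0)$, in the notation of Proposition \ref{prop:stuffle}.

Now take $x_0=t$ in \eqref{eq:stuffle}. The term $i=n$ of the second sum is $f(t,x_1,\ldots,x_{n-1},0)=f(0,J_0)$. Hence for $t\ne0$
$$f(t,J_0)-f(0,J_0)+\sum_{i=1}^{n-1}f(t,J_i-K_i)=f(1,\lambda,0,\ldots,0).$$
Apply $f(t,\cdot)$ to the identity of Proposition \ref{prop:stuffle} and subtract. We get $u(t,J_0)=u(0,J_0)$. The right-hand side vanishes, because $(0,J_0)$ has only one moving entry.\endsquare

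\begin{rk}
This is the only place where \eqref{eq:stuffle} is used, and terms independent of $x_0$ play no role in it. One may define $\Li^f$ by replacing $\int_a^bw$ with $f(b,w)-f(a,w)$. The usual stuffle relation for $\Li_1\cdot\Li_{1,\ldots,1}$, imposed modulo products on $\Li^f$, differs from \eqref{eq:stuffle} only by such terms and would serve equally well.
\end{rk}

\section{THE DECOMPOSITION RELATIONS}
In the next three paragraphs we fix $k$ with $2\le k\le n$, and we assume:
\begin{equation}\label{eq:ind}
u(X)=0\ \hbox{ for every family $X$ with at most $k$ moving entries.}
\end{equation}
Up to a cyclic permutation and an affine map, a family with $k+1$ moving entries has the form $(t,W)$ with
\begin{equation}\label{eq:W}
W=(w_0,g_1,w_1,\ldots,g_k,w_k).
\end{equation}
Here $g_i\in G$, and the $w_i$ are words of constants of total length $n-k$.

\subsection{The defect as a linear form on functions on a group}
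Let $\Pi$ be the group of group-like series with rational coefficients in the variables $a_c$, $c\in F$. The coefficients $\nu\mapsto\langle w,\nu\rangle$ are linearly independent functions on $\Pi$, and they multiply by the shuffle product. The group $G$ acts on $\Pi$ by ${}^ga_c=a_{gc}$. We set $\Gamma:=\Pi\rtimes G$, and we write points of $\Gamma^k$ as $v=(v_1,\ldots,v_k)$ with $v_i=\nu_ig_i$. We call $(g_1,\ldots,g_k)$ the {\sl component\/} of $v$.

Let $[g_1,\ldots,g_k;w_1,\ldots,w_k]$ be the function on $\Gamma^k$ which equals $\prod_i\langle w_i,\nu_i\rangle$ on the component $(g_1,\ldots,g_k)$ and vanishes on the other components. Let ${\cal O}$ be the span of these functions, for words of total length $n-k$.

Put $\nu_0=\nu_{k+1}=1$ and $\mu_i:=\nu_i^{-1}\nu_{i+1}$ for $0\le i\le k$, so that $\mu_0\cdots\mu_k=1$. To the word \eqref{eq:W} we attach the function
$$\varphi_W(v):=\prod_{i=0}^k\langle w_i,\mu_i\rangle$$
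on the component $(g_1,\ldots,g_k)$, extended by zero. It belongs to ${\cal O}$.

\begin{lem}\label{lem:form}
There is a unique linear map $\overline u:{\cal O}\to E$ such that $\overline u(\varphi_W)=u(t,W)$ for all words \eqref{eq:W}.
\end{lem}
{\bf Proof:} The elements $\mu_0,\ldots,\mu_{k-1}$ are independent coordinates on each component, with $\nu_i=\mu_0\cdots\mu_{i-1}$. So the $\varphi_W$ with $w_k$ empty form a basis of ${\cal O}$.

Arguing as in the proof of Proposition \ref{prop:two}, every $W$ is a linear combination of words with $w_k$ empty and of shuffles $W'\shu w$, where $w$ is a non-empty word of constants. Such a shuffle is killed by $u(t,\cdot)$. It is also killed by $W\mapsto\varphi_W$, since $\varphi_{W'\shu w}=\varphi_{W'}\,\langle w,\mu_0\cdots\mu_k\rangle=0$.\endsquare

\subsection{Rotation and inversion}
Consider the two bijections of $\Gamma^k$ given by
$$\rho(v):=(v_1^{-1}v_2,\ldots,v_1^{-1}v_k,v_1^{-1}),\qquad\iota(v):=(v_1^{-1},\ldots,v_k^{-1}).$$

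\begin{lem}\label{lem:rho}
We have $\overline u(\varphi\circ\rho)=\overline u(\varphi)$ for all $\varphi\in{\cal O}$.
\end{lem}
{\bf Proof:} Permute $(t,W)$ cyclically so that $g_1$ comes first, and apply $g_1^{-1}$ to all entries. This gives $u(t,W)=u(t,W')$ with
$$W'=(g_1^{-1}w_1,\ g_1^{-1}g_2,\ \ldots,\ g_1^{-1}g_k,\ g_1^{-1}w_k,\ g_1^{-1},\ g_1^{-1}w_0).$$
The map $W\mapsto W'$ is a bijection. On the component $(g_1,\ldots,g_k)$, the map $\rho$ replaces $(\mu_0,\ldots,\mu_k)$ by the image of $(\mu_1,\ldots,\mu_k,\mu_0)$ under $g_1^{-1}$. Hence $\varphi_{W'}\circ\rho=\varphi_W$.\endsquare

The induction hypothesis enters through the next statement.

\begin{prop}\label{prop:iota}
We have $\overline u(\varphi\circ\iota)=\overline u(\varphi)$ for all $\varphi\in{\cal O}$.
\end{prop}
{\bf Proof:} Let $X=(t,W)$, and let $Y$ and $\Sigma$ be as in Proposition \ref{prop:freeze}. Let $i_1<\cdots<i_k$ be the positions of $g_1,\ldots,g_k$ in $W$. A word of $\Sigma$ has at most $k$ letters which depend on $t$, one for each pair $\{0,i_l\}$. Let $W^*$ be the part of $\Sigma$ in which all $k$ of these pairs occur. We shall prove that
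\begin{equation}\label{eq:star}
u(t,W)=u(t,W^*)\qquad\hbox{and}\qquad\varphi_{W^*}=\varphi_W\circ\iota,
\end{equation}
which implies the proposition.
\begin{enumerate}
\item Suppose first that $X$ is generic. For fixed $t$ the family $Y(\cdot,t)$ has $k$ moving entries. By \eqref{eq:ind} its defect takes the same value at $s=t$ and at $s=s_0$, for all but finitely many $t$. In other words,
$$f(X(t))-f(Y(s_0,t))=f(t,\Sigma)-f(s_0,\Sigma).$$
Apply $f(t,\cdot)$ to the identity of Proposition \ref{prop:freeze} and subtract:
$$u(X)-u\big(Y(s_0,t)\big)=u(t,\Sigma)-u(s_0,\Sigma).$$
Apart from $X$ and the terms of $(t,W^*)$, all the families in this relation have at most $k$ moving entries. Hence $u(t,W)=u(t,W^*)$.

We shall see below that $W^*$ is a combination of words in the letters $g_l^{-1}$ and $g_l^{-1}b$, where $b$ runs over the constant entries of $W$. Its coefficients depend only on $i_1,\ldots,i_k$. Lemma \ref{lem:special} therefore extends the relation to non-generic $X$. The case where all entries equal $t$ is trivial.

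\item In a tree which contains all the pairs $\{0,i_l\}$, every other pair joins a position $i_l$ to the position $j$ of a constant. The letter $e_{i_l}$ is created by $\tau_{0i_l}$, so $\tau_{i_lj}$ can only contribute through $e_{i_l}\mapsto[e_{i_l},e_j]$.

For $b\in F$ put $\widetilde a_b:=\sum_{X_j=b}e_j$. Let $D_c$ be the derivation which kills $e_j$ when $X_j$ is constant and sends each $e_{i_l}$ to $[e_{i_l},\widetilde a_{g_lc}]$. Extend $a_c\mapsto D_c$ multiplicatively to words and series. Then the coefficient in $W^*$ of a word $(w'_0,g_1^{-1},w'_1,\ldots,g_k^{-1},w'_k)$ is
$$\langle e_1\cdots e_n,\;D(w'_0)\,e_{i_1}\,D(w'_1)\cdots e_{i_k}\,D(w'_k)\,1\rangle,$$
where $e_{i_l}$ acts by left multiplication. No other order of the pairs $\{0,i_l\}$ occurs, since the $D_c$ do not change the order of the letters $e_{i_l}$.

Now evaluate $\varphi_{W^*}$ at a point $v$ with $v_l=\nu_lg_l^{-1}$. Each $D(\mu_i)$ is an algebra automorphism, because $\mu_i$ is group-like. Hence
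$$\varphi_{W^*}(v)=\big\langle e_1\cdots e_n,\;D(\nu_1)(e_{i_1})\cdots D(\nu_k)(e_{i_k})\big\rangle.$$
Moreover
$$D_{c_1}\cdots D_{c_m}e_{i_l}=[\cdots[[e_{i_l},\widetilde a_{g_lc_1}],\widetilde a_{g_lc_2}],\ldots,\widetilde a_{g_lc_m}].$$
It follows that $D(\nu_l)(e_{i_l})=\widetilde\nu'_l\,e_{i_l}\,(\widetilde\nu'_l)^{-1}$, where $\nu'_l:={}^{g_l}\nu_l^{-1}$ and the tilde denotes the substitution $a_b\mapsto\widetilde a_b$. Extracting the coefficient of $e_1\cdots e_n$ gives
$$\varphi_{W^*}(v)=\langle w_0,\nu'_1\rangle\,\langle w_1,(\nu'_1)^{-1}\nu'_2\rangle\cdots\langle w_k,(\nu'_k)^{-1}\rangle=\varphi_W(\nu'_1g_1,\ldots,\nu'_kg_k).$$
Since $\nu'_lg_l=g_l\nu_l^{-1}=v_l^{-1}$, this is the second formula of \eqref{eq:star}.\endsquare
\end{enumerate}

\begin{cor}\label{cor:theta}
The form $\overline u$ is invariant under composition with
$$\theta(v):=(v_k^{-1}v_1v_k,\ \ldots,\ v_k^{-1}v_{k-1}v_k,\ v_k).$$
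\end{cor}
{\bf Proof:} We have $\iota\rho\iota(v)=(v_2v_1^{-1},\ldots,v_kv_1^{-1},v_1^{-1})=\theta\rho(v)$. Thus $\theta=\iota\rho\iota\rho^{-1}$.\endsquare

\subsection{Contraction}
Call a component $g=(g_1,\ldots,g_k)$ {\sl hyperbolic\/} if the slope of $g_k$ has absolute value different from $1$ and the fixed point of $g_k$ is not fixed by $g_1$. Such components exist because $k\ge2$. The condition is preserved when all the $g_i$ are conjugated by $g_k$.

\begin{prop}\label{prop:contract}
If $g$ is hyperbolic, then $\overline u\,[g;w_1,\ldots,w_k]=0$.
\end{prop}
{\bf Proof:} We argue by descending induction on the length of $w_k$, for all hyperbolic components at once. Put $h:=g_k$ and $g'_i:=hg_ih^{-1}$.

The function $[g;w_1,\ldots,w_k]\circ\theta$ is supported on the component $g'$, where it equals
$$\langle w_k,\nu_k\rangle\prod_{i<k}\big\langle hw_i,\ \nu_k^{-1}\,\nu_i\,{}^{g'_i}\nu_k\big\rangle.$$
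Expand each factor by cutting $hw_i$ into three subwords. If every $hw_i$ is paired entirely with $\nu_i$, we obtain $[g';hw_1,\ldots,hw_{k-1},w_k]$. All other terms are combinations of functions $[g';w'_1,\ldots,w'_k]$ with $w'_k$ longer than $w_k$, and $\overline u$ kills these by induction. There are no such terms when $w_k$ has the maximal length $n-k$. Corollary \ref{cor:theta} now gives
\begin{equation}\label{eq:conj}
\overline u\,[g;w_1,\ldots,w_k]=\overline u\,[g';hw_1,\ldots,hw_{k-1},w_k].
\end{equation}

Next we choose representatives in $E$. Substituting $\nu_i=\mu_0\cdots\mu_{i-1}$, we can write $[g;w_1,\ldots,w_k]=\sum_r\varphi_{W_r}$. The words $W_r$ are obtained by placing the letters of the $w_i$ among $g_1,\ldots,g_k$, following a rule which depends only on the lengths of the $w_i$. Set
$$U(g;w_1,\ldots,w_k;t):=\sum_ru\big((t,W_r);t\big).$$
Since $g$ is hyperbolic, the three numbers $t$, $g_1t$, $g_kt$ are never all equal. So for fixed $g$ the function $U$ is continuous everywhere, jointly in $t$ and in the letters. By \eqref{eq:equiv},
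$$U(g';hw_1,\ldots,hw_{k-1},w_k;t)=U(g;w_1,\ldots,w_{k-1},h^{-1}w_k;h^{-1}t).$$

Fix $g,w_1,\ldots,w_{k-1}$, and for words $w$ of the same length as $w_k$ write
$$V(w;t,t'):=U(g;w_1,\ldots,w_{k-1},w;t)-U(g;w_1,\ldots,w_{k-1},w;t').$$
Equation \eqref{eq:conj} says that $V(w;t,t')=V(h^{-1}w;h^{-1}t,h^{-1}t')$ for all $w,t,t'$. Consequently
$$V(w;t,t')=V(h^mw;h^mt,h^mt')$$
for every integer $m$. One of $h$, $h^{-1}$ is a contraction towards the fixed point $c\in F$ of $h$. Letting $m$ tend to $+\infty$ or $-\infty$ accordingly, we find
$$V(w;t,t')=V\big((c,\ldots,c);c,c\big)=0.$$
So $U$ does not depend on $t$.\endsquare

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $f$ be a continuous solution of weight $n\ge2$ over a subfield $F$ of $\C$.
\begin{enumerate}
\item For every family $X$, the function $t\mapsto f(X(t))-f(t,\sigma(X))$ is constant on $\{t\in F,\ X(t)\notin\Delta\}$.
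\item For all $x,y\in F^{n+1}\setminus\Delta$ the decomposition relation holds:
\begin{equation}\label{eq:decomp}
f(x)-f(y)=\sum\langle e_1\cdots e_n,\tau_{i_1j_1}\cdots\tau_{i_nj_n}1\rangle\,f\Big(0,\frac{x_{i_1}-x_{j_1}}{y_{i_1}-y_{j_1}},\ldots,\frac{x_{i_n}-x_{j_n}}{y_{i_n}-y_{j_n}}\Big),
\end{equation}
where the sum runs over all sequences of pairs $i_l<j_l$ with $y_{i_l}\ne y_{j_l}$.
\end{enumerate}
\end{thm}
{\bf Proof:}
\begin{enumerate}
\item Proposition \ref{prop:two} gives \eqref{eq:ind} for $k=2$. Assume \eqref{eq:ind} for some $k$, and let $W$ be as in \eqref{eq:W}. By Proposition \ref{prop:contract}, $u(t,W)=\overline u(\varphi_W)=0$ if $(g_1,\ldots,g_k)$ is hyperbolic.

In general, replace $g_k$ by $(1+\e)g_k$ and $g_1$ by $g_1+\kappa\e$. For small rational $\e\ne0$ the new slope of $g_k$ has absolute value different from $1$, and the new fixed point $c(\e)$ is a rational function of $\e$. For at least one $\kappa\in\{0,1\}$ the rational function $g_1c(\e)+\kappa\e-c(\e)$ is not identically zero. The perturbed component is then hyperbolic for all small $\e\neq0$, and Lemma \ref{lem:special} gives $u(t,W)=0$. This proves \eqref{eq:ind} for $k+1$.

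\item Apply the first item to $X=x-ty$. The value of the defect at $t=0$ is $f(x)$ minus the right-hand side of \eqref{eq:decomp}. Let $t$ tend to infinity through the integers. Then $f(x-ty)=f(y-x/t)$ tends to $f(y)$, and each $f(t,c_1,\ldots,c_n)=f(1,c_1/t,\ldots,c_n/t)$ tends to $f(1,0,\ldots,0)=0$.\endsquare
\end{enumerate}

\section{MOTIVIC RELATIONS AND MULTIPLE ZETA VALUES}
\subsection{Algebraic arguments}
For a number field $K$, let ${\cal L}_n(K)$ be the part of weight $n$ of the Lie coalgebra of mixed Tate motives over $K$. It contains the motivic correlators $\Cor(x_0,\ldots,x_n)$, $x_i\in K$, and with them the motivic multiple polylogarithms modulo products.

We use the theorem of Kupers, Rudenko and Sierra (\cite{KRS1} Theorem C.a together with \cite{KRS2} Theorem A): {\it the $\Q$-vector space ${\cal L}_n(K)$ is generated by the correlators $\Cor(x)$, $x\in K^{n+1}\setminus\Delta$, and all relations between them follow from homogeneity, cyclic symmetry, the shuffle relations and the decomposition relations.} The first three families are contained in conditions 1 and 2 of Definition \ref{def:sol}. The last one is \eqref{eq:decomp}\footnote{The sum over trees is indexed differently in \cite{KRS1}. Modulo shuffles there is no ambiguity: the combination of words which occurs is the class of the nested integral $I(x-ty)$, and by Lemma \ref{lem:class} this is $\sigma(x-ty)$.}.

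\begin{thm}\label{thm:motivic}
Let $f$ be a continuous solution of weight $n\ge2$ over $F$, and let $K\subset F$ be a number field. There is a unique $\Q$-linear map $\ell:{\cal L}_n(K)\to\R$ such that
$$f(x_0,\ldots,x_n)=\ell\big(\Cor(x_0,\ldots,x_n)\big)\qquad\hbox{for all }x\in K^{n+1}\setminus\Delta.$$
\end{thm}
{\bf Proof:} By Definition \ref{def:sol} and Theorem \ref{thm:main}, $f$ satisfies all the relations of the above presentation.\endsquare

This can be restated in terms of the relations themselves. View a linear relation as a finitely supported real measure on the projective space $(\C^{n+1}\setminus\Delta)/G$, discarding the terms which lie in $\Delta$.

\begin{cor}
Every motivic relation between correlators of weight $n$ at algebraic points lies in the weak closure of the span of the cyclic relations, the shuffle relations and the relations \eqref{eq:stuffle}.
\end{cor}
{\bf Proof:} The continuous functions orthogonal to this span are the continuous solutions over $\C$. By Theorem \ref{thm:motivic} they are orthogonal to every motivic relation. The claim follows from the Hahn--Banach theorem.\endsquare

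\subsection{The pentagon equation}\label{par:pentagon}
For multiple zeta values we give a direct argument which does not use \cite{KRS1} or \cite{KRS2}. Write $\Psi_t(x,y)$ for the Lie polynomial obtained from \eqref{eq:Psi} by setting $a_0=x$, $a_1=y$ and all other $a_c$ to zero. It depends continuously on $t\in F$, since $f(t,0,\ldots,0)=f(t,1,\ldots,1)=0$. The Lie polynomial
$$\psi_f:=\Psi_1(x,y)-\Psi_0(x,y)$$
collects the ``integrals from $0$ to $1$'', that is, the multiple zeta values of $f$.

Let $\mathfrak t_4$ be the Lie algebra with generators $T_{ij}=T_{ji}$, $1\le i<j\le4$, subject to the infinitesimal braid relations.

\begin{thm}\label{thm:pentagon}
For any continuous solution $f$, the Lie polynomial $\psi=\psi_f$ satisfies the pentagon equation
\begin{multline*}
\psi(T_{12},T_{23}+T_{24})+\psi(T_{13}+T_{23},T_{34})\\
=\psi(T_{23},T_{34})+\psi(T_{12}+T_{13},T_{24}+T_{34})+\psi(T_{12},T_{23}).
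\end{multline*}
\end{thm}
{\bf Proof:} The elements $T_{13},T_{23},T_{34}$ freely generate the kernel $\mathfrak f$ of the map $\mathfrak t_4\to\mathfrak t_3$ which forgets the third strand. The Lie algebra $\mathfrak t_4$ acts on the enveloping algebra of $\mathfrak f$: the ideal $\mathfrak f$ acts by left multiplication, and the other generators act by commutators.

To a word $W$ of length $n$ in the letters $0,t,1$ we attach the corresponding monomial $T_W$ in $T_{13},T_{23},T_{34}$. Set
$$P(t):=\sum_Wf(1,W)\,T_W,\qquad Q(t):=\sum_Wf(t,W)\,T_W.$$
For a given $W$, send each of $T_{13},T_{23},T_{34}$ to the sum of the $e_i$ over the positions $i$ of the corresponding letter. Under this substitution the operators $(A_0,A_1)$ of the family $(1,W)$ correspond to $(T_{12},T_{23}+T_{24})$. Those of the family $(t,W)$ correspond to $(T_{12}+T_{13},T_{24}+T_{34})$. By Theorem \ref{thm:main} and \eqref{eq:fsymbol}, the two expressions
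$$P(t)-\Psi_t(T_{12},T_{23}+T_{24})1,\qquad Q(t)-\Psi_t(T_{12}+T_{13},T_{24}+T_{34})1$$
do not depend on $t\ne0,1$.

We compare their limits at $t=0$ and $t=1$. A term whose limit point is off $\Delta$ converges by continuity. Any other term involves at most two of the points $0,t,1$, and is constant by affine invariance. Hence
\begin{align*}
\lim_{t\to0}P&=\Psi_1(T_{13}+T_{23},T_{34}),\\
\lim_{t\to0}Q&=\Psi_0(T_{13}+T_{23},T_{34})+\Psi_1(T_{13},T_{23}),\\
\lim_{t\to1}P&=\Psi_1(T_{13},T_{23}+T_{34})+\Psi_1(T_{23},T_{34}),\\
\lim_{t\to1}Q&=\Psi_1(T_{13},T_{23}+T_{34})+\Psi_0(T_{23},T_{34}).
\end{align*}
Computing the variation of $P-Q$ from $0$ to $1$ in two ways gives
\begin{multline*}
\psi(T_{23},T_{34})-\psi(T_{13}+T_{23},T_{34})+\Psi_1(T_{13},T_{23})\\
=\big(\psi(T_{12},T_{23}+T_{24})-\psi(T_{12}+T_{13},T_{24}+T_{34})\big)1.
\end{multline*}
The element in brackets lies in $\mathfrak f$, so we may remove the final $1$ and read this as an identity in $\mathfrak t_4$. Setting $T_{14}=T_{24}=T_{34}=0$ in it yields $\Psi_1(T_{13},T_{23})=\psi(T_{12},T_{23})$. Substituting this back, we obtain the pentagon equation.\endsquare

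\subsection{The converse}
For $n\ge3$, the real Lie polynomials of degree $n$ which satisfy the pentagon equation form the part of weight $n$ of the Grothendieck--Teichm\"uller Lie algebra $\grt$ \cite{F1}. By \cite{B} and \cite{O} (see also \cite{W}, \cite{Hi}), $\grt$ is the motivic Lie algebra of multiple zeta values. It is freely generated, for the Ihara bracket, by any elements of weights $m=3,5,7,\ldots$ in which $x^{m-1}y$ has a non-zero coefficient.

\begin{thm}\label{thm:converse}
For a real Lie polynomial $\psi(x,y)$ of degree $n\ge3$ the following are equivalent:
\begin{enumerate}
\item $\psi$ belongs to $\grt$, that is, its coefficients obey all motivic relations between multiple zeta values modulo products,
\item $\psi=\psi_f$ for a continuous solution $f$ over $\C$,
\item $\psi=\psi_f$ for a continuous solution $f$ over $\Q$.
\end{enumerate}
\end{thm}
{\bf Proof:} The second statement implies the third by restriction, and the third implies the first by Theorem \ref{thm:pentagon}. To go from the first to the second we use the following facts, due to Goncharov \cite{G2} and Malkin \cite{Ma}.
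\begin{itemize}
\item The correlators with values in the Lie coalgebra of real mixed Hodge--Tate structures satisfy the three conditions of Definition \ref{def:sol} in every weight $m\ge2$. Any linear form on the part of weight $m$ of this coalgebra thus gives a solution over $\C$. We call such solutions {\sl Hodge solutions\/}.
\item Hodge solutions are stable under the bracket dual to the cobracket. For weights $p$ and $q$ with $p+q=n$ this bracket is
\begin{multline*}
\{f,f'\}(x)=\sum_{\rm cyclic}\Big(f(x_0,\ldots,x_p)\,f'(x_0,x_{p+1},\ldots,x_n)\\
-f'(x_0,\ldots,x_q)\,f(x_0,x_{q+1},\ldots,x_n)\Big).
\end{multline*}
It is the bracket of special derivations, so $f\mapsto\psi_f$ carries it to the Ihara bracket, up to sign.
\item The canonical real period gives a Hodge solution $f_m$ of weight $m$, which is continuous off the diagonal. For odd $m$ the number $f_m(1,0,\ldots,0,1)$ is a non-zero multiple of $\zeta(m)$.
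\end{itemize}
The number $f_m(1,0,\ldots,0,1)$ is the coefficient of $x^{m-1}y$ in $\psi_{f_m}$. So the elements $\psi_{f_3},\psi_{f_5},\ldots$ generate $\grt$. It remains to check that the bracket of two continuous solutions is continuous.

Continuous solutions over $\C$ are bounded, since they are continuous functions on a projective space. Let $x\notin\Delta$. In each term of the bracket, the arguments of the two factors form two arcs of the cyclic word $x$ with one common point. The term is continuous at $x$ unless $x$ is constant on one of these arcs, and $x$ cannot be constant on both.

Group the terms which may be discontinuous according to the factor with the constant arc. Each group consists of two terms. Up to a rotation, and up to exchanging $f$ and $f'$, it has the form
$$\pm f(x_0,\ldots,x_p)\big(f'(x_0,x_{p+1},\ldots,x_n)-f'(x_p,x_{p+1},\ldots,x_n)\big),$$
with $x_0=\cdots=x_p$ at the point under consideration. The first factor is bounded. The second is continuous at that point and vanishes there. So the product is continuous.\endsquare

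Let $\dmr$ be Racinet's Lie algebra \cite{R} of solutions, modulo products, of the regularised double shuffle relations for multiple zeta values. We choose signs so that it contains $\grt$ \cite{F2}. Theorem \ref{thm:converse} has the following immediate consequence.

\begin{cor}\label{cor:dmr}
The double shuffle conjecture $\dmr=\grt$ holds in weight $n\ge 3$ if and only if every element of $\dmr$ of weight $n$ is of the form $\psi_f$ for a continuous solution $f$ over $\Q$.
\end{cor}
Whether such an extension always exists is left open.

\end{document}
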